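\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Cl}{\underline{C}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{When is Weak Feedback or State Information Useless\\ on a Channel with Memory?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The encoder of a finite-state channel observes the current state and the previous output through a side channel whose log-likelihood ratios are at most $\eta$. For any indecomposable channel that separates its inputs, the resulting capacity gain is at most $\exp(-c\eta^{-1/5})$ for small $\eta$, and so vanishes faster than every power of $\eta$. If the state is an irreducible aperiodic Markov chain known to the decoder, the gain is exactly zero below a positive threshold, for any finite input alphabet. A two-state example shows that such a threshold need not exist in general.
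\end{abstract}

\section{Introduction}\label{sec:intro}

A finite-state channel $W$ responds to an input $X_t$ and a state $S_t$ with an output and a new state, $(Y_t,S_{t+1})\sim W(\cdot,\cdot|X_t,S_t)$. Suppose that, just before choosing $X_t$, the encoder observes
\begin{align*}
Z_t\sim V(\cdot|S_t,Y_{t-1})
\end{align*}
through a memoryless side channel $V$. Thus $X_t$ is a function of the message $M$ and of $Z^t$, while the decoder sees $Y^n$. The alphabets $\cX$, $\cY$, $\cS$, and $\mathcal{Z}$ are finite. The model covers noisy causal state information, noisy output feedback, and combinations of the two. A state known to the decoder is treated as part of the output. Let $C(W,V)$ denote the capacity, and $\Cl(W)$ the capacity when the encoder observes nothing.

We take $W$ to be \emph{indecomposable}: for some $r$ and every input string of length $r$, there is a state that this string reaches with positive probability from every initial state \cite[Th. 4.6.3]{Gallager}. Then $\Cl(W)$ does not depend on the initial state. We fix $(S_1,Y_0)$ and let both terminals know it, which only strengthens our upper bounds.

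For i.i.d. states, $C(W,V)$ is given by Shannon's formula \cite{Shannon}. Xu, Chen, Weissman, and Zhang \cite{XCWZ} discovered that $C(W,V)=\Cl(W)$ if the states are i.i.d. and known to the decoder, the input is binary, and the mutual information between the state and its observation is small. Yang and Chen \cite{YC} found the exact universal erasure threshold in that setting; see also \cite{YXCZ}.

Much less is known when there is memory. The single-letter results of Caire and Shamai \cite{CS} and of Viswanathan \cite{Vis} for states with memory require that the decoder can reconstruct what the encoder observes. For general side information and for noisy feedback one has multi-letter expressions and bounds \cite{CS,DN,LE}. Feedback, even when noiseless, is known to be useless for certain special channels with memory \cite{Alajaji,PAW,ZCW}, and noise thresholds are known for memoryless Gaussian broadcast channels \cite{PP}. We ask what a weak observation is worth on a general finite-state channel, for which even $\Cl(W)$ is usually unknown.

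An example shows how weakness should be measured. Let $Y=X\oplus S$, where the states are i.i.d. Bernoulli$(\mu)$, $\mu\in(0,\frac12]$, and hidden from the decoder. With $H_b$ the binary entropy function, the noise prediction formula of \cite{EZ} gives
\begin{align}
C(W,\mbox{BEC}(\epsilon))=\log 2-H_b(\epsilon\mu),\qquad
C(W,\mbox{BSC}(q))=\log 2-\min\{H_b(\mu),H_b(q)\}.\label{eq:xor}
\end{align}
For $\mu<\frac12$, the erasure observation yields a gain that is linear in $I(S;Z)$ as $\epsilon\to1$, whereas the symmetric one is useless for $q\in[\mu,\frac12]$. So a small mutual information is not enough outside the setting of \cite{XCWZ}. We say instead that $V$ has \emph{leakage at most $\eta$} if
\begin{align}
V(z|s,y)\leq e^{\eta}\,V(z|s',y')\quad\mbox{for all }z,s,y,s',y'.\label{eq:leak}
\end{align}
This is the condition of local differential privacy \cite{DJW}. It holds for $\mbox{BSC}(q)$ with $\eta=\log\frac{1-q}{q}$.

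The case $\mu=\frac12$ of the example, in which the two inputs have the same output distribution, has to be excluded. For a distribution $\beta$ on $\cS$, put $W_{\beta,x}(y)=\sum_{s,s'}\beta(s)W(y,s'|x,s)$. Let $\mathcal{B}$ be the set of all conditional distributions of $S_t$, $t\geq1$, given an initial state, a fixed input string $x^{t-1}$, and a possible output string $y^{t-1}$. We say that $W$ is \emph{separating} if
\begin{align}
d\triangleq\inf_{\beta\in\mathcal{B}}\ \min_{x\neq x'}\TV(W_{\beta,x},W_{\beta,x'})>0,\label{eq:sep}
\end{align}
where $\TV$ is the total variation distance.

This condition is mild. If $|\cY|>|\cS|$, almost every $W$ is indecomposable and separating: its entries are positive, and for $x\neq x'$ the $|\cS|$ differences between the output distributions of $x$ and $x'$ are linearly independent. If $W$ is \emph{unifilar}, that is, $S_{t+1}$ is a function of $(S_t,X_t,Y_t)$, then (\ref{eq:sep}) only asks that distinct inputs have distinct output distributions in each state. This covers the trapdoor and Ising channels, and Gaussian intersymbol interference channels with finite inputs and outputs quantized to two or more intervals. Gilbert--Elliott channels with both crossover probabilities below $\frac12$ are also separating.

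Our results are the following three theorems.

\begin{theorem}\label{thm:flat}
For any indecomposable and separating $W$, there are $c>0$ and $\eta_0>0$ such that
\begin{align*}
0\leq C(W,V)-\Cl(W)\leq\exp(-c\,\eta^{-1/5})
\end{align*}
for every $\eta\in(0,\eta_0]$ and every side channel $V$ with leakage at most $\eta$.
\end{theorem}

\begin{theorem}\label{thm:markov}
Let $(S_t)$ be an irreducible aperiodic Markov chain that evolves independently of the inputs and the channel noise and is known to the decoder. Let $Y_t\sim p_{Y|X,S}(\cdot|X_t,S_t)$, where $p_{Y|X,S}$ is arbitrary. There is $\eta_0>0$ such that, for every side channel $V$ with leakage at most $\eta_0$,
\begin{align*}
C(W,V)=\Cl(W)=\max_{p_X}I(X;Y|S),
\end{align*}
where $S$ has the stationary distribution and is independent of $X$.
\end{theorem}

\begin{theorem}\label{thm:counter}
There is an indecomposable and separating $W$, with four inputs and two states, that has the following property. For every $\eta>0$, some binary noisy feedback channel $V$ with leakage $\eta$ gives $C(W,V)>\Cl(W)$.
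\end{theorem}

Theorem \ref{thm:flat} says that Shannon's theorem on the uselessness of feedback holds for channels with memory, to all orders in $\eta$, when the feedback is weak. Theorem \ref{thm:markov} gives a single-letter capacity for Markov fading when the decoder cannot reconstruct the encoder's observation. Its threshold is explicit (see (\ref{eq:threshold})) but not claimed to be sharp; for binary inputs and i.i.d. states, \cite{XCWZ,YC} give more. Theorem \ref{thm:counter} shows that the bound in Theorem \ref{thm:flat} cannot be replaced by zero.

Both upper bounds use the fact that an encoder which reacts to its observations looks random to the decoder, and loses rate for this reason. The same loss appears in the residual directed information of \cite{LE}. For Theorem \ref{thm:markov}, the optimal output distribution is known, and the loss can be compared directly with the gain. For Theorem \ref{thm:flat} it is not known, and the encoder can pool arbitrarily many weak observations. We show that any such encoder can be imitated by one that runs without observations, except at rare moments which it chooses blindly and at which it learns everything. This is a form of the feedback sampling studied in \cite{APW}. Each such moment is worth a logarithmic number of nats, and the randomness injected before it costs at least as much.

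Sections \ref{sec:p1}, \ref{sec:p2}, and \ref{sec:p3} prove the three theorems. Section \ref{sec:discussion} gives extensions and examines the hypotheses, and Section \ref{sec:conclusion} concludes. Logarithms are natural, and $\Cl=\Cl(W)$. The letters $K$ and $c$ denote positive constants that depend only on $W$ and may change from line to line.

\section{Proof of Theorem \ref{thm:flat}}\label{sec:p1}

Replacing $S_t$ by $(S_t,Y_{t-1})$ affects neither the capacities nor the hypotheses. In this section and the Appendix we therefore write $V=V(z|s)$. After deleting the letters $z$ that never occur, all entries of $V$ are positive by (\ref{eq:leak}).

We realize the channel by independent random variables $\omega_t(x,s)\sim W(\cdot,\cdot|x,s)$, one for each $(t,x,s)$, and set $(Y_t,S_{t+1})=\omega_t(X_t,S_t)$. Write $\omega_t$ for the variables at time $t$, and $\omega$ for all of them. An input is \emph{open-loop} if it is independent of $\omega$.

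\begin{lemma}\label{lem:basic}
Let $W$ be indecomposable.
\begin{enumerate}
\item Fix an input sequence. Let $G_t$ be the number of steps after which the $|\cS|$ state trajectories started at time $t$, all driven by $\omega$, have merged. Then $\Prob(G_t>k)\leq Ke^{-k/K}$.
\item There is a constant $K_1\geq0$ such that $I(X^n;Y^n)\leq n\Cl+K_1$ for every $n$, every initial state, and every open-loop input.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $w$ be the smallest positive entry of $W$. Any two states have possible paths of length $r$ to a common state, and we may take the paths to coincide once they meet. Before they meet they use different variables $\omega_t(x,s)$, so both are followed with probability at least $w^{2r}$. Hence, in each period of $r$ steps, the number of distinct states (if it exceeds one) drops with conditional probability at least $w^{2r}$. This proves the first statement.

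By \cite[Th. 4.6.1]{Gallager} and the coding theorem for indecomposable channels,
\begin{align*}
\Cl=\sup_n\frac1n\Big(\max_{p_{X^n}}\min_{s}I(X^n;Y^n|S_1=s)-\log|\cS|\Big).
\end{align*}
So, for the given input, some initial state produces an output $\bar{Y}^n$ with $I(X^n;\bar{Y}^n)\leq n\Cl+\log|\cS|$. Generate $Y^n$ and $\bar{Y}^n$ from the same $X^n$ and $\omega$. They agree after time $G=\min\{G_1,n\}$. Therefore
\begin{align*}
I(X^n;Y^n)-I(X^n;\bar{Y}^n)\leq H(Y^n|\bar{Y}^n)\leq H(G)+\E G\log|\cY|\leq K.
\end{align*}
\end{IEEEproof}

We shall also use a consequence of Pinsker's inequality and the triangle inequality. If an input with distribution $p$ is applied to a channel with rows $P_a$, then the mutual information is at least
\begin{align}
2\sum_ap(a)\TV\Big(P_a,\sum_{a'}p(a')P_{a'}\Big)^2\geq\frac12\sum_{a,a'}p(a)p(a')\TV(P_a,P_{a'})^2.\label{eq:pinsker}
\end{align}
If distinct rows are at distance at least $d$, the right side is at least $\frac{d^2}{2}(1-\max_ap(a))$.

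An \emph{$n$-strategy} consists of a first input $x_1$ and maps $x_t=\psi_t(z_2^t)$, $2\leq t\leq n$. Let $F_n$ be the maximum of $I(U;Y^n)$ over all initial states and all distributions of a random $n$-strategy $U$. Suppose that a random variable $J$ determines $S_t$ and the $n$-strategy followed from time $t$ on. Suppose also that $J$ is independent of $\omega_t,\omega_{t+1},\ldots$ and of the side channel noise after time $t$. For any functions $J_1,J_2$ of $J$,
\begin{align}
I(J_1;Y_t^{t+n-1}|J_2)\leq H(S_t)+I(J;Y_t^{t+n-1}|J_2,S_t)\leq\log|\cS|+F_n.\label{eq:restart}
\end{align}
Apply this to consecutive blocks of length $\ell$, with $J=(M,Z^t,\omega^{t-1})$. Fano's inequality gives
\begin{align}
C(W,V)\leq\frac{F_\ell+\log|\cS|}{\ell},\quad\ell\geq1.\label{eq:block}
\end{align}

The next lemma says that the channel noise hardly changes the probability of any event defined by the observations, however many of them it involves. The proof is in the Appendix.

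\begin{lemma}\label{lem:conc}
There is a constant $K_0$ with the following property. Fix an initial state, an input string $x^n$, and a set $\mathcal{E}\subseteq\mathcal{Z}^n$, and put $\varphi=\Prob(Z^n\in\mathcal{E}|\omega)$. If $h\geq\max\{2,\log n\}$ is an integer and $K_0\eta h^2\leq1$, then
\begin{align*}
\E\big(|\varphi-\E\varphi|-K_0\eta h^2\,\E\varphi\big)_+\leq4e^{-h}.
\end{align*}
\end{lemma}

Now fix a large $\ell$ and set
\begin{align*}
B&=K_1+\log(\ell+1)+\log|\cS|,&N&=\max\{\lceil6B/d^2\rceil,2|\cX|\},\\
\varepsilon&=1/N,&h&=\big\lceil\log\big(20|\cX|\ell^4(\ell|\cX|+1)^N\big)\big\rceil.
\end{align*}
We assume that
\begin{align}
K_0\eta h^2\leq\varepsilon/3.\label{eq:small}
\end{align}
Since $N\leq K\log\ell$ and $h\leq K\log^2\ell$, this holds whenever $\eta\log^5\ell\leq c$.

Fix $n\leq\ell$, an initial state, and an $n$-strategy $u$. For an input string $v$ of length $t\leq n$, put
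\begin{align*}
\varphi(v|\omega)=\Prob(X^t=v|\omega),\qquad\varphi(v)=\E\varphi(v|\omega).
\end{align*}
Note that $\varphi(v|\omega)$ depends only on $\omega^{t-1}$. Since $V$ is positive, $\varphi(v|\omega)>0$ if and only if $\varphi(v)>0$. For such $v$, with $t<n$, define
\begin{align*}
p(a|v)=\frac{\varphi(va)}{\varphi(v)},\qquad p(a|v,\omega)=\frac{\varphi(va|\omega)}{\varphi(v|\omega)},\quad a\in\cX.
\end{align*}
Let $\hat{a}(v)$ be a maximizer of $p(\cdot|v)$, and let $m(v)=1-p(\hat{a}(v)|v)$. A \emph{miss} in a string $x^t$ is an index $i$ with $x_i\neq\hat{a}(x^{i-1})$.

Introduce a stop symbol $\dagger$. If $v$ has fewer than $N$ misses, put
\begin{align*}
\kappa(a|v)=\begin{cases}
(1-\varepsilon)p(a|v),&a\in\cX\setminus\{\hat{a}(v)\},\\
1-(1+\varepsilon)m(v),&a=\hat{a}(v),\\
2\varepsilon m(v),&a=\dagger.
\end{cases}
\end{align*}
We have $1-m(v)\geq1/|\cX|\geq2\varepsilon$. It follows that $\kappa(\cdot|v)$ is a probability distribution and that
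\begin{align}
\max_a\kappa(a|v)\leq1-m(v).\label{eq:max}
\end{align}
If $v$ has $N$ misses, put $\kappa(\dagger|v)=1$. We compare two stopped transmissions.
\begin{itemize}
\item The \emph{blind transmission} draws letters $\bar{X}_1,\bar{X}_2,\ldots$ successively from $\kappa$, independently of $\omega$, and sends them until it draws $\dagger$. Let $T$ be the time of that draw, with $T=n+1$ if there is none by time $n$. Let $\bar{Y}^{T-1}$ be the outputs. Put $\Xi=(T,\bar{X}^{T-1})$ and $O=(T,\bar{Y}^{T-1})$.
\item The \emph{actual transmission} follows $u$ for all $n$ steps, and we mark a time $T^*$ in it. If no earlier time has been marked, $X^{t-1}=v$, and $X_t=a$, then $t$ is marked with probability $(1-\kappa(a|v)/p(a|v,\omega))_+$, using an independent coin. We set $T^*=n+1$ if no time is marked. Put $\Xi^*=(T^*,X^{T^*-1})$ and $O^*=(T^*,Y^{T^*-1})$.
\end{itemize}
The first input of a strategy is deterministic, so $T\geq2$ and $T^*\geq2$.

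\begin{lemma}\label{lem:couple}
The two transmissions can be coupled, with the same $\omega$, so that $\Prob(\Xi\neq\Xi^*)\leq\ell^{-3}$.
\end{lemma}
\begin{IEEEproof}
Given $X^{t-1}$ and $\omega$, the earlier marking decisions are independent of the observations. So, given $\omega$ and an unmarked past $v$, the actual transmission sends $a$ and remains unmarked with probability $\min\{\kappa(a|v),p(a|v,\omega)\}$. Couple the two transmissions maximally at each step, conditionally on $\omega$. The actual one reaches $v$ with probability at most $\varphi(v|\omega)$, and hence
\begin{align}
\Prob(\Xi\neq\Xi^*)\leq\sum_v\E\Big[\varphi(v|\omega)\sum_{a\in\cX}\big(\kappa(a|v)-p(a|v,\omega)\big)_+\Big].\label{eq:tv}
\end{align}
Here $v$ ranges over the possible strings of length less than $n$ with fewer than $N$ misses. Such a string is determined by its length and by the positions and values of its misses. So there are at most $\ell(\ell|\cX|+1)^N$ of them.

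Put $\xi(v)=(|\varphi(v|\omega)-\varphi(v)|-\varepsilon\varphi(v)/3)_+$. The number $\varphi(v|\omega)$ is the conditional probability, when the fixed string $v$ is sent, that the observations lie in the set on which $u$ produces $v$. Lemma \ref{lem:conc} and (\ref{eq:small}) therefore give $\E\xi(v)\leq4e^{-h}$. Since $(1-\varepsilon)(1+\varepsilon/3)\leq1-\varepsilon/3$ and $(1+\varepsilon)(1-\varepsilon/3)\geq1+\varepsilon/3$, we have
\begin{align*}
(1-\varepsilon)p(a|v)\varphi(v|\omega)-\varphi(va|\omega)&\leq\xi(v)+\xi(va),\\
\varphi(va|\omega)-(1+\varepsilon)p(a|v)\varphi(v|\omega)&\leq2\xi(v)+\xi(va).
\end{align*}
The first inequality bounds the terms $a\neq\hat{a}(v)$ in (\ref{eq:tv}). The second bounds the remaining term, because
\begin{align*}
\kappa(\hat{a}(v)|v)-p(\hat{a}(v)|v,\omega)=\sum_{a\neq\hat{a}(v)}\big(p(a|v,\omega)-(1+\varepsilon)p(a|v)\big).
\end{align*}
Each $v$ thus contributes at most $20|\cX|e^{-h}$ to (\ref{eq:tv}), and the choice of $h$ completes the proof.
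\end{IEEEproof}

From now on the strategy $U$ is random, and the construction above is carried out for each of its values.

\begin{lemma}\label{lem:blind}
$I(U;O)\leq\Cl\,\E[T-1]+B-\log|\cS|-B\,\Prob(T\leq n)$.
\end{lemma}
\begin{IEEEproof}
The pair $(U,\Xi)$ is independent of $\omega$. So $U-\Xi-O$ is a Markov chain, and
\begin{align}
I(U;O)=I(\Xi;O)-I(\Xi;O|U).\label{eq:split}
\end{align}
Given $T$, the input $\bar{X}^{T-1}$ is open-loop. By Lemma \ref{lem:basic},
\begin{align}
I(\Xi;O)\leq H(T)+I(\bar{X}^{T-1};\bar{Y}^{T-1}|T)\leq\log(\ell+1)+\Cl\,\E[T-1]+K_1.\label{eq:first}
\end{align}

For the second term in (\ref{eq:split}), set $\bar{X}_t=\bar{Y}_t=\dagger$ for $T\leq t\leq n$. Then $\Xi$ and $O$ are equivalent to $\bar{X}^n$ and $\bar{Y}^n$, and
\begin{align*}
I(\Xi;O|U)\geq\sum_{t=1}^nI(\bar{X}_t;\bar{Y}_t|U,\bar{X}^{t-1},\bar{Y}^{t-1}).
\end{align*}
Condition on $U$, on an unstopped past $\bar{X}^{t-1}=v$, and on $\bar{Y}^{t-1}$. Then $\bar{X}_t$ has distribution $\kappa(\cdot|v)$ and is independent of the state, whose distribution lies in $\mathcal{B}$. Distinct letters of $\cX\cup\{\dagger\}$ therefore have output distributions at distance at least $d$. By (\ref{eq:pinsker}) and (\ref{eq:max}),
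\begin{align*}
I(\Xi;O|U)\geq\frac{d^2}{2}A,\qquad A\triangleq\E\sum_tm(\bar{X}^{t-1}),
\end{align*}
where the sum is over those $t\leq\min\{T,n\}$ for which $\bar{X}^{t-1}$ has fewer than $N$ misses.

At such a step, a stop has probability $2\varepsilon m(\bar{X}^{t-1})$ and a miss has probability $(1-\varepsilon)m(\bar{X}^{t-1})$. A stop at any other step requires $N$ misses. By Markov's inequality,
\begin{align*}
\Prob(T\leq n)\leq2\varepsilon A+\frac{A}{N}=\frac{3A}{N}.
\end{align*}
Hence $I(\Xi;O|U)\geq\frac{d^2N}{6}\Prob(T\leq n)\geq B\,\Prob(T\leq n)$. Substituting this and (\ref{eq:first}) into (\ref{eq:split}) proves the lemma.
\end{IEEEproof}

\begin{lemma}\label{lem:main}
If $\ell\geq K$ and $\eta\log^5\ell\leq c$, then $F_\ell\leq\ell\Cl+K\log\ell$.
\end{lemma}
\begin{IEEEproof}
Let $n\leq\ell$. The event $\{T^*=t\}$ is determined by $U$, $Z^t$, $\omega^{t-1}$, and the coins up to time $t$. Conditionally on this event we may apply (\ref{eq:restart}), with $J$ the collection of these variables. By the chain rule,
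\begin{align*}
I(U;Y^n)\leq I(U;O^*)+\E\big[(\log|\cS|+F_{n-T^*+1})\,\mathbb{I}(T^*\leq n)\big].
\end{align*}
Use Lemma \ref{lem:couple} to replace $(O^*,T^*)$ by $(O,T)$. By Fano's inequality, the first term changes by at most $H_b(\ell^{-3})+\ell^{-3}\log((\ell+1)|\cY|^\ell)$. The second changes by at most $\ell^{-3}(\log|\cS|+\ell\log|\cY|)$. The total is at most $1/\ell$ for large $\ell$.

Write $\Gamma_k=F_k-k\Cl$ and $\theta=\Prob(T\leq n)$. Lemma \ref{lem:blind} now yields
\begin{align*}
I(U;Y^n)-n\Cl\leq(1-\theta)B+\E\big[\Gamma_{n-T+1}\,\mathbb{I}(T\leq n)\big]+\frac1\ell.
\end{align*}
This holds for every initial state and every distribution of $U$. Since $T\geq2$, induction on $n$ gives $\Gamma_n\leq B+n/\ell$. In particular, $\Gamma_\ell\leq B+1\leq K\log\ell$.
\end{IEEEproof}

Take $\ell=\lfloor\exp((c/\eta)^{1/5})\rfloor$. For small $\eta$, Lemma \ref{lem:main} and (\ref{eq:block}) give $C(W,V)-\Cl\leq K(\log\ell)/\ell$. After decreasing $c$, this is the upper bound in Theorem \ref{thm:flat}. The lower bound holds because the encoder may ignore its observations.

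\section{Proof of Theorem \ref{thm:markov}}\label{sec:p2}

We first treat an arbitrary indecomposable channel, realized by $\omega$ as before. Fix an encoder and put
\begin{align*}
\cH_t=(M,X^{t-1},Y^{t-1},S^t),\qquad\lambda_t=\E\big[1-\max_x\Prob(X_t=x|\cH_t)\big].
\end{align*}
Thus $\lambda_t$ is the smallest error probability in predicting $X_t$ from $\cH_t$.

For $j<t$, let $\Prob^{j,t}$ be the distribution of the system, up to the choice of $X_t$, when $Z_{j+1},\ldots,Z_t$ are replaced by independent draws from one fixed row of $V$. Let $\E^{j,t}$ be the corresponding expectation. By (\ref{eq:leak}),
\begin{align}
e^{-(t-j)\eta}\leq\Lambda\triangleq\frac{\mathrm{d}\Prob}{\mathrm{d}\Prob^{j,t}}\leq e^{(t-j)\eta}.\label{eq:LR}
\end{align}
Under $\Prob^{j,t}$, the block $X_j^t$ is independent of $\omega_j,\omega_{j+1},\ldots$ given $\cH_j$. Consequently,
\begin{align}
\Prob^{j,t}(X_i=x|\cH_i)=\Prob^{j,t}(X_i=x|\cH_j,X_j^{i-1}),\quad j\leq i\leq t.\label{eq:open}
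\end{align}
Let $\lambda_i^{j,t}$ be the analogue of $\lambda_i$ under $\Prob^{j,t}$. Applying (\ref{eq:LR}) to the error event of each of the two optimal predictors gives
\begin{align}
e^{-(t-j)\eta}\lambda_i\leq\lambda_i^{j,t}\leq e^{(t-j)\eta}\lambda_i,\quad j\leq i\leq t.\label{eq:bayes}
\end{align}

Given a real function $g$ on $\cX\times\cS$, let $g_{j,t}(s;x_j^t)$ be the mean of $g(x_t,S_t)$ when $S_j=s$ and the fixed string $x_j^t$ is sent. Define
\begin{align*}
\gamma_k=\max_{s,s',x_1^{k+1}}\big[g_{1,k+1}(s;x_1^{k+1})-g_{1,k+1}(s';x_1^{k+1})\big],\qquad
\Phi(\eta)=2\sum_{k\geq1}(k+1)\gamma_{k-1}e^{k\eta}(e^{k\eta}-1).
\end{align*}
By Lemma \ref{lem:basic}, $\gamma_k$ decays geometrically. So $\Phi(\eta)\to0$ as $\eta\to0$.

\begin{lemma}\label{lem:gain}
If $V$ has leakage at most $\eta$, then
\begin{align*}
\sum_{t=1}^n\E g(X_t,S_t)\leq\max_{x^n}\sum_{t=1}^ng_{1,t}(S_1;x^t)+\Phi(\eta)\sum_{t=1}^n\lambda_t.
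\end{align*}
\end{lemma}
\begin{IEEEproof}
We use a decomposition into martingale differences, in the manner of \cite{Gordin}:
\begin{align*}
g(X_t,S_t)=g_{1,t}(S_1;X^t)+\sum_{j=1}^{t-1}\Delta_{j,t}(X_{j+1}^t),\qquad
\Delta_{j,t}(v)\triangleq g_{j+1,t}(S_{j+1};v)-g_{j,t}(S_j;X_jv).
\end{align*}
The first terms add up to at most the maximum in the lemma.

Fix $j<t$ and put $k=t-j$. The second term of $\Delta_{j,t}(v)$ is the mean of the first over $S_{j+1}$. So $|\Delta_{j,t}(v)|\leq\gamma_{k-1}$. Moreover, for fixed $v$, $\Delta_{j,t}(v)$ has mean zero given $(\cH_j,X_j)$ under both $\Prob$ and $\Prob^{j,t}$. Under $\Prob^{j,t}$, the random variable $\Delta_{j,t}(X_{j+1}^t)$ also has mean zero, because $X_{j+1}^t$ is independent of $S_{j+1}$ given $(\cH_j,X_j)$.

Define $\hat{x}_j,\ldots,\hat{x}_t$ successively, as functions of $\cH_j$, by letting $\hat{x}_i$ maximize $\Prob^{j,t}(X_i=\cdot\,|\cH_j,X_j^{i-1}=\hat{x}_j^{i-1})$. Consider the first position at which $X_j^t$ and $\hat{x}_j^t$ differ. By (\ref{eq:open}) and (\ref{eq:bayes}),
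\begin{align*}
\Prob^{j,t}(X_j^t\neq\hat{x}_j^t)\leq\sum_{i=j}^t\lambda_i^{j,t}\leq e^{k\eta}\sum_{i=j}^t\lambda_i.
\end{align*}
The zero-mean properties and (\ref{eq:LR}) now give
\begin{align*}
\E\Delta_{j,t}(X_{j+1}^t)=\E^{j,t}\Big[(\Lambda-1)\big(\Delta_{j,t}(X_{j+1}^t)-\Delta_{j,t}(\hat{x}_{j+1}^t)\big)\Big]
\leq2\gamma_{k-1}(e^{k\eta}-1)e^{k\eta}\sum_{i=j}^t\lambda_i.
\end{align*}
Sum over $j$ and $t$. For each $k$, a given $\lambda_i$ occurs at most $k+1$ times, and the lemma follows.
\end{IEEEproof}

We turn to the channel of Theorem \ref{thm:markov}, whose output at time $t$ is the pair $(Y_t,S_t)$. The formula for $\Cl$ is standard \cite{CS}. Write $P_{x,s}=p_{Y|X,S}(\cdot|x,s)$. Two inputs with the same $P_{x,s}$ for all $s$ can be identified. If only one input remains, both capacities are zero. Otherwise
\begin{align*}
d_0\triangleq\min_{x\neq x'}\max_s\TV(P_{x,s},P_{x',s})>0.
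\end{align*}
Choose $r$ such that all $r$-step transition probabilities of the chain are positive, and let $\rho$ be the smallest of them.

Let $Q_s$ be the output distribution in state $s$ under a maximizer of $I(X;Y|S)$, and take $g(x,s)=D(P_{x,s}\|Q_s)$. The optimality conditions \cite[Th. 4.5.1]{Gallager} say that the stationary mean of $g(x,\cdot)$ is at most $\Cl$ for every $x$. Hence $g$ is finite, and
\begin{align}
\max_{x^n}\sum_{t=1}^ng_{1,t}(S_1;x^t)\leq n\Cl+\sum_{k\geq0}\gamma_k.\label{eq:openloop}
\end{align}
The states are independent of $M$, and $S_{t+1}^n$ is independent of $(\cH_t,Y_t)$ given $S_t$. Therefore
\begin{align}
I(M;Y^n,S^n)&=H(Y^n|S^n)-H(Y^n|M,S^n)\nonumber\\
&\leq\sum_{t=1}^n\Big(\E[-\log Q_{S_t}(Y_t)]-H(Y_t|\cH_t)\Big)\nonumber\\
&=\sum_{t=1}^n\Big(\E g(X_t,S_t)-I(X_t;Y_t|\cH_t)\Big).\label{eq:dual}
\end{align}

Let $t>r$ and $j=t-r$, and put $p^\circ(x)=\Prob^{j,t}(X_t=x|\cH_t)$. By (\ref{eq:LR}), $\Prob(X_t=x|\cH_t)\geq e^{-2r\eta}p^\circ(x)$. It follows that
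\begin{align}
I(X_t;Y_t|\cH_t)&\geq\frac{e^{-5r\eta}}{2}\,\E^{j,t}\sum_{x\neq x'}p^\circ(x)p^\circ(x')\TV(P_{x,S_t},P_{x',S_t})^2\label{eq:c1}\\
&\geq\frac{e^{-5r\eta}}{2}\,\rho d_0^2\,\lambda_t^{j,t}\label{eq:c2}\\
&\geq\frac{e^{-6r\eta}}{2}\,\rho d_0^2\,\lambda_t.\label{eq:c3}
\end{align}
Here (\ref{eq:c1}) uses (\ref{eq:pinsker}) and (\ref{eq:LR}), and (\ref{eq:c3}) uses (\ref{eq:bayes}). For (\ref{eq:c2}), note that $p^\circ$ is a function of $(\cH_j,X_j^{t-1})$ by (\ref{eq:open}). Under $\Prob^{j,t}$ and given these variables, $S_t$ takes each value with probability at least $\rho$.

Suppose that
\begin{align}
\Phi(\eta)\leq\tfrac12\rho d_0^2\,e^{-6r\eta},\label{eq:threshold}
\end{align}
which is true on an interval $[0,\eta_0]$ with $\eta_0>0$. Lemma \ref{lem:gain}, (\ref{eq:openloop}), (\ref{eq:dual}), and (\ref{eq:c3}) give
\begin{align*}
I(M;Y^n,S^n)\leq n\Cl+\sum_{k\geq0}\gamma_k+r\Phi(\eta).
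\end{align*}
Theorem \ref{thm:markov} follows by Fano's inequality.

\section{Proof of Theorem \ref{thm:counter}}\label{sec:p3}

We add two markers to the dicode erasure channel. The inputs are the data letters $0,1$ and the markers $\mathsf{A},\mathsf{B}$. The state is $1$ if the previous input was $1$, and $0$ otherwise.
\begin{itemize}
\item A data letter $x$ sent in state $s$ is received as $x\oplus s$ with probability $\frac12$, and is erased otherwise.
\item A marker sent in state $0$ is received correctly. In state $1$ it is received as the other marker with probability $\frac14$, and correctly otherwise.
\end{itemize}
The last input determines the state, so the channel is indecomposable and unifilar. It is separating, with $d=\frac12$. The side channel reports whether the previous output was erased, through $\mbox{BSC}(q)$ with $q=1/(1+e^{\eta})<\frac12$. Its leakage is $\eta$.

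A \emph{frame of size $j$} consists of $j$ data letters followed by a marker. The decoder sees the frame boundaries without error, and every frame starts in state $0$ (one initial marker ensures this for the first frame). The differences $b_i=x_i\oplus x_{i-1}$, with $x_0=0$, range over $\{0,1\}^j$. The state at the marker is $b_1\oplus\cdots\oplus b_j$, and we call the frame even or odd accordingly. The marker of an odd frame has noise entropy $\delta\triangleq H_b(\frac14)$.

We first find the capacity $C_j$ of the memoryless channel whose inputs are the frames of size $j$. For $j=0$ we have $C_0=\log2$, and the optimal output distribution $Q_0$ is uniform. For $j\geq1$, put $\alpha_j=1/(1+e^{2^j\delta})$. Make the frame odd with probability $\alpha_j$, choose $b^j$ uniformly given its parity, and choose the marker uniformly and independently. If $k(y)$ denotes the number of unerased data letters, the output distribution is
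\begin{align*}
Q_j(y)=2^{-j-k(y)-1}\times\begin{cases}
1,&k(y)<j,\\
2(1-\alpha_j),&k(y)=j\mbox{ and the parity is even},\\
2\alpha_j,&k(y)=j\mbox{ and the parity is odd}.
\end{cases}
\end{align*}
Set $C_j=(\frac{j}{2}+1)\log2-2^{-j}\log(2(1-\alpha_j))$. The erasures are i.i.d. whatever is sent, and $\log\frac{1-\alpha_j}{\alpha_j}=2^j\delta$. So, however a frame of size $j$ is chosen, with or without feedback, its output $Y$ satisfies
\begin{align}
\E[-\log Q_j(Y)]=C_j+j\log2+\delta\,\Prob(\mbox{odd}\,|\,\mbox{no erasure}).\label{eq:cross}
\end{align}
For a fixed frame, $H(Y)=j\log2+\delta\,\mathbb{I}(\mbox{odd})$. Hence $D(p_Y\|Q_j)=C_j$ for every frame. By \cite[Th. 4.5.1]{Gallager}, $C_j$ is indeed the capacity.

Since $C_j=\frac{j}{2}\log2+O(1)$, there is a unique $R>\frac12\log2$ for which
\begin{align*}
w_j\triangleq e^{C_j-(j+1)R},\quad j\geq0,
\end{align*}
is a probability distribution, and $w$ has an exponential tail. Let $Q$ be the distribution of a concatenation of independent output frames, each having size $j$ with probability $w_j$ and then distribution $Q_j$. Take any input string of length $n$ that ends in a marker. The divergence of its output distribution from the $n$-letter marginal of $Q$ is the sum of $C_j-\log w_j=(j+1)R$ over its frames, which is $nR$. Any input string can be completed by one marker, so
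\begin{align}
\Cl\leq R.\label{eq:R}
\end{align}

Now consider the following strategy for a frame of size $j\geq2$. Send $j-1$ zeros. Let $\mathcal{E}$ be the event that fewer than a fraction $\frac12(q+\frac12)$ of the $j-1$ reports on these letters indicate an erasure. Send $1$ if $\mathcal{E}$ occurs and $0$ otherwise, and then send $\mathsf{A}$. The frame is odd exactly on $\mathcal{E}$.

The reports are i.i.d. Bernoulli$(\frac12)$, but given that there is no erasure they are i.i.d. Bernoulli$(q)$. So, as $j\to\infty$,
\begin{align*}
p_j\triangleq\Prob(\mathcal{E})\to0,\qquad p_j^*\triangleq\Prob(\mathcal{E}\,|\,\mbox{no erasure})\to1.
\end{align*}
The output is determined by the erasure pattern, the indicator of $\mathcal{E}$, and the received marker. Thus $H(Y)\leq j\log2+H_b(p_j)+\delta p_j$, and (\ref{eq:cross}) gives
\begin{align*}
D(p_Y\|Q_j)\geq C_j+\delta(p_j^*-p_j)-H_b(p_j).
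\end{align*}
Fix $j$ so large that the right side exceeds $C_j$. Adding this strategy to the inputs of the size-$j$ frame channel violates the optimality conditions of \cite[Th. 4.5.1]{Gallager} for the old optimal input. The enlarged channel therefore has capacity $C_j'>C_j$.

Finally, transmit many frames whose sizes have a fixed composition close to a truncation of $w$. One part of the message selects the order of the sizes, which the decoder sees exactly. The rest is sent by coding across the frames of each size. This achieves every rate below
\begin{align*}
\frac{H(w)+\sum_iw_iC_i+w_j(C_j'-C_j)}{\sum_iw_i(i+1)}=R+\frac{w_j(C_j'-C_j)}{\sum_iw_i(i+1)}>R.
\end{align*}
Together with (\ref{eq:R}), this proves Theorem \ref{thm:counter}.

\section{Extension and Discussion}\label{sec:discussion}

\subsection{Extension of Theorem \ref{thm:flat}}

A Gaussian feedback link has unbounded likelihood ratios, but the conclusion survives.

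\begin{proposition}
Let $W$ be indecomposable and separating. Let $Z_t$ be any fixed finite quantization of $\sqrt{\mathsf{snr}}\,\zeta(S_t,Y_{t-1})+N_t$, where $|\zeta|\leq1$ and the $N_t$ are i.i.d. standard Gaussian. For all $\mathsf{snr}$ below a positive constant depending only on $W$,
\begin{align*}
C(W,V)-\Cl\leq\exp(-c\,\mathsf{snr}^{-1/11}).
\end{align*}
\end{proposition}
\begin{IEEEproof}
Let $\mathsf{snr}\leq1$ and $z_0=1+3\sqrt{\log\ell}$. Define $V'$ by conditioning the unquantized observation to lie in $[-z_0,z_0]$ and then quantizing it. For large $\ell$, each row of $V'$ is within total variation distance $\ell^{-4}$ of the corresponding row of $V$. Also, $V'$ has leakage at most $3z_0\sqrt{\mathsf{snr}}+2\ell^{-4}$. The outputs of any $\ell$-strategy under $V$ and $V'$ can be coupled to agree with probability at least $1-\ell^{-3}$. By Fano's inequality, the two values of $F_\ell$ differ by at most $1$. Lemma \ref{lem:main} applies to $V'$ when $\ell=\lfloor\exp(c\,\mathsf{snr}^{-1/11})\rfloor$ and $c$ is small. Now use (\ref{eq:block}).
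\end{IEEEproof}

\subsection{Extension of Theorem \ref{thm:markov}}

Theorem \ref{thm:markov} remains true if $Z_t$ depends on a fixed window $(S_{t-k},\ldots,S_{t+k})$, which allows both delay and finite look-ahead. It also remains true if the state is a function of a finite irreducible aperiodic Markov chain. In either case, take the window or the underlying chain as the new state and reveal it to the decoder. This does not change $\max_{p_X}I(X;Y|S)$.

The proof also applies to input-driven states when a duality bound with a Markov test distribution (see, e.g., \cite{HSPKS}) is tight.

\begin{proposition}\label{prop:dual}
Let $W$ be indecomposable, separating, and unifilar. Suppose that some Markov distribution $Q$ of finite order, with positive transition probabilities, satisfies
\begin{align*}
\max_{x^n}D(p_{Y^n|X^n=x^n}\|Q_{Y^n})\leq n\Cl+o(n).
\end{align*}
Then $C(W,V)=\Cl$ for all $V$ with leakage below a positive threshold.
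\end{proposition}
\begin{IEEEproof}
Append enough past outputs to the state that the transition probabilities of $Q$ take the form $Q_{S_t}(y)$. Let $g(x,s)$ be the divergence from $Q_s$ of the output distribution of $x$ in state $s$. Since $W$ is unifilar, the maximum in Lemma \ref{lem:gain} is the maximal divergence above, up to a bounded term due to the initial context. As in (\ref{eq:dual}),
\begin{align*}
I(M;Y^n)\leq\sum_{t=1}^n\big(\E g(X_t,S_t)-I(X_t;Y_t|\cH_t)\big).
\end{align*}
By (\ref{eq:pinsker}), $I(X_t;Y_t|\cH_t)\geq\frac{d^2}{2}\lambda_t$. So Lemma \ref{lem:gain} gives $I(M;Y^n)\leq n\Cl+o(n)$ whenever $\Phi(\eta)\leq d^2/2$.
\end{IEEEproof}

In particular, the channel of Section \ref{sec:p3} admits no such $Q$. Its optimal output checks the parity of arbitrarily long frames, and this is what the feedback exploits.

\subsection{Two Essential Conditions}

Theorem \ref{thm:flat} fails without separation. Taking $\mu=\frac12$ in (\ref{eq:xor}) gives $\Cl=0$, while a binary symmetric side channel with leakage $\eta$ gives capacity $\eta^2/8+O(\eta^4)$.

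Theorems \ref{thm:flat} and \ref{thm:markov} both fail without causality. Take the main example of \cite{XCWZ}. The state is a uniform i.i.d. bit known to the decoder. The output equals $X$ if $X\neq S$, and is a uniform bit if $X=S$. Let $f(\alpha)$ be the value of $I(X;Y|S)$ when $\Prob(X=S|S)=\alpha$. Then $\Cl=f(\frac12)$. The function $f$ is strictly concave with its maximum at $\frac25$, so $f'(\frac12)<0$.

Suppose that the encoder knows non-causally the output $Z^n$ of a binary symmetric side channel with leakage $\eta$. Generate $X$ from $Z$ by a binary symmetric channel with crossover probability $(1+\tau)/2$. By \cite{GP}, the rate
\begin{align*}
I(X;Y,S)-I(X;Z)\geq f\Big(\frac{1-\tau\tanh(\eta/2)}{2}\Big)-\tau^2
\end{align*}
is achievable. If $\tau$ is a small multiple of $\eta$, this is at least $\Cl+c\eta^2$.

\section{Conclusion}\label{sec:conclusion}

Weak causal observations of the state and the output add less than any power of their strength to the capacity of an indecomposable separating channel. They add nothing for Markov states known to the decoder. Yet they can add a positive amount at every strength, even on a two-state channel.

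We do not claim that the exponent $\frac15$ is optimal, and the worst possible decay rate remains open. So does an exact characterization of the channels that have a positive threshold. Our constants depend on the separation between inputs, so the results say nothing about continuous input alphabets or power control.

\appendix[Proof of Lemma \ref{lem:conc}]

For independent states, estimates of this kind follow from hypercontractivity and its reverse \cite{MOS}. To allow memory, we combine an entropy argument, like the one used for Chang's inequality in \cite{IMR}, with the following consequence of \cite[Th. 2]{BBLM}. Let $f$ be a bounded function of finitely many independent random variables. Let $f_i$ be its value after the $i$th variable is replaced by an independent copy, and let $\E'$ denote expectation over the copies. Then
\begin{align}
\|f-\E f\|_h\leq4\sqrt{h}\,\Big\|\Big(\sum_i\E'(f-f_i)^2\Big)^{1/2}\Big\|_h,\quad h\geq2.\label{eq:BBLM}
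\end{align}

Write $\bar{\varphi}=\E\varphi$. If $\bar{\varphi}<2e^{-h}$, the lemma holds because $\E|\varphi-\bar{\varphi}|\leq2\bar{\varphi}$. So assume that $\bar{\varphi}\geq2e^{-h}$. As $V$ is positive, $\varphi>0$ for every $\omega$, and we put $f=-\log\varphi\geq0$. Divide $\omega_1,\ldots,\omega_n$ into consecutive groups of $h$, the last possibly shorter. These groups are the independent variables in (\ref{eq:BBLM}).

\emph{Effect of resampling a group.} Let $G$ be the least integer such that, whenever $t+G\leq n$, all trajectories started at time $t$ have merged by time $t+G$. Put $L=h+G$. Resampling the $i$th group can change the states only in the window
\begin{align*}
I_i=\{(i-1)h+1,\ldots,ih+G\}\cap\{1,\ldots,n\},
\end{align*}
which has at most $L$ elements. Let $S_t'$ denote the new states.

Let $\nu=\prod_tV(\cdot|S_t)$ be the distribution of $Z^n$ given $\omega$, and let $\mu=\nu(\cdot|\mathcal{E})$. Then $D(\mu\|\nu)=f$, and
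\begin{align*}
e^{f-f_i}=\E_\mu\Lambda_i,\qquad\Lambda_i\triangleq\prod_{t\in I_i}\frac{V(Z_t|S_t')}{V(Z_t|S_t)}.
\end{align*}
We have $\E_\nu\Lambda_i=1$ and $e^{-\eta L}\leq\Lambda_i\leq e^{\eta L}$. Let $\tau_i$ be the total variation distance between the marginals of $\mu$ and $\nu$ on $I_i$. Then $|\E_\mu\Lambda_i-1|\leq(e^{\eta L}-e^{-\eta L})\tau_i$, and so
\begin{align*}
|f-f_i|\leq e^{\eta L}|\E_\mu\Lambda_i-1|\leq(e^{2\eta L}-1)\tau_i.
\end{align*}
The windows split into $\lceil L/h\rceil\leq2L/h$ families, each consisting of disjoint windows. Since $\nu$ is a product distribution, the marginal divergences within one family add up to at most $D(\mu\|\nu)$. Pinsker's inequality gives $\sum_i\tau_i^2\leq(L/h)f$. Hence
\begin{align}
\sum_i\E'(f-f_i)^2\leq\Theta^2f,\qquad\Theta\triangleq(e^{2\eta L}-1)\sqrt{L/h}.\label{eq:grad}
\end{align}

\emph{Moments.} By Lemma \ref{lem:basic}, $\Prob(G>k)\leq nKe^{-k/K}$. Since $\log n\leq h$, the variable $L$ is stochastically dominated by $K(h+\chi)$, where $\chi$ is a unit exponential variable. Thus $\|L\|_{6h}\leq Kh$. If $K_0$ is large, the hypothesis $K_0\eta h^2\leq1$ also gives $\|e^{2\eta L}\|_{4h}\leq K$. By the inequality $e^y-1\leq ye^y$ and the Cauchy--Schwarz inequality,
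\begin{align*}
\|\Theta\|_{2h}\leq2\eta h^{-1/2}\|L\|_{6h}^{3/2}\|e^{2\eta L}\|_{4h}\leq K\eta h.
\end{align*}
Put $\sigma=\|f-\E f\|_h$. From (\ref{eq:BBLM}) and (\ref{eq:grad}),
\begin{align}
\sigma\leq4\sqrt{h}\,\|\Theta\|_{2h}\|f\|_h^{1/2}\leq K\eta h^{3/2}(\E f+\sigma)^{1/2}.\label{eq:sigma}
\end{align}

\emph{Concentration.} By Markov's inequality, the event $\mathcal{G}=\{|f-\E f|\leq e\sigma\}$ has probability at least $1-e^{-h}$. With $\varphi_0=e^{-\E f}$, this and Jensen's inequality give
\begin{align}
\varphi_0\leq\bar{\varphi}\leq\varphi_0e^{e\sigma}+e^{-h}.\label{eq:mean}
\end{align}
Since $\bar{\varphi}\geq2e^{-h}$, it follows that $\E f\leq h+e\sigma$. Then (\ref{eq:sigma}) yields $\sigma^2\leq K^2\eta^2h^3(h+4\sigma)$. As $\eta h\leq1$, we obtain $\sigma\leq K\eta h^2$, with $K$ independent of $K_0$.

For large $K_0$ we thus have $e\sigma\leq1$. By (\ref{eq:mean}), on $\mathcal{G}$,
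\begin{align*}
|\varphi-\bar{\varphi}|\leq\varphi_0(e^{e\sigma}-e^{-e\sigma})+e^{-h}\leq K_0\eta h^2\bar{\varphi}+e^{-h}.
\end{align*}
Outside $\mathcal{G}$ we have $|\varphi-\bar{\varphi}|\leq1$. The expectation in the lemma is therefore at most $2e^{-h}$, which completes the proof.

\begin{thebibliography}{99}
\bibitem{Gallager} R. G. Gallager, \emph{Information Theory and Reliable Communication}. New York: Wiley, 1968.
\bibitem{Shannon} C. E. Shannon, ``Channels with side information at the transmitter,'' \emph{IBM J. Res. Develop.}, vol. 2, pp. 289--293, 1958.
\bibitem{XCWZ} R. Xu, J. Chen, T. Weissman, and J.-K. Zhang, ``When is noisy state information at the encoder as useless as no information or as good as noise-free state?'' arXiv:1611.00270, 2016.
\bibitem{YC} S. Yang and J. Chen, ``A geometric property of relative entropy and the universal threshold phenomenon for binary-input channels with noisy state information at the encoder,'' arXiv:1805.11763, 2018.
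\bibitem{YXCZ} S. Yang, R. Xu, J. Chen, and J.-K. Zhang, ``Intrinsic capacity,'' arXiv:1706.06858, 2017.
\bibitem{CS} G. Caire and S. Shamai, ``On the capacity of some channels with channel state information,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, pp. 2007--2019, 1999.
\bibitem{Vis} H. Viswanathan, ``Capacity of Markov channels with receiver CSI and delayed feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, pp. 761--771, 1999.
\bibitem{DN} A. Das and P. Narayan, ``Capacities of time-varying multiple-access channels with side information,'' \emph{IEEE Trans. Inf. Theory}, vol. 48, pp. 4--25, 2002.
\bibitem{LE} C. Li and N. Elia, ``The information flow and capacity of channels with noisy feedback,'' arXiv:1108.2815, 2011.
\bibitem{Alajaji} F. Alajaji, ``Feedback does not increase the capacity of discrete channels with additive noise,'' \emph{IEEE Trans. Inf. Theory}, vol. 41, pp. 546--549, 1995.
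\bibitem{PAW} H. H. Permuter, H. Asnani, and T. Weissman, ``Capacity of a POST channel with and without feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, pp. 6041--6057, 2014.
\bibitem{ZCW} X. Zhang, J. Chen, and G. Wang, ``Feedback does not increase the capacity of approximately memoryless surjective POST channels,'' arXiv:2603.08886, 2026.
\bibitem{PP} S. R. B. Pillai and V. M. Prabhakaran, ``On the noisy feedback capacity of Gaussian broadcast channels,'' arXiv:1502.04806, 2015.
\bibitem{EZ} U. Erez and R. Zamir, ``Noise prediction for channels with side information at the transmitter,'' \emph{IEEE Trans. Inf. Theory}, vol. 46, pp. 1610--1617, 2000.
\bibitem{DJW} J. C. Duchi, M. I. Jordan, and M. J. Wainwright, ``Local privacy and statistical minimax rates,'' in \emph{Proc. IEEE FOCS}, 2013.
\bibitem{APW} H. Asnani, H. Permuter, and T. Weissman, ``To feed or not to feed back,'' arXiv:1011.1607, 2010.
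\bibitem{Gordin} M. I. Gordin, ``The central limit theorem for stationary processes,'' \emph{Soviet Math. Dokl.}, vol. 10, pp. 1174--1176, 1969.
\bibitem{HSPKS} B. Huleihel, O. Sabag, H. H. Permuter, N. Kashyap, and S. Shamai, ``Computable upper bounds on the capacity of finite-state channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, 2021.
\bibitem{GP} S. I. Gel'fand and M. S. Pinsker, ``Coding for channel with random parameters,'' \emph{Probl. Control Inf. Theory}, vol. 9, pp. 19--31, 1980.
\bibitem{MOS} E. Mossel, K. Oleszkiewicz, and A. Sen, ``On reverse hypercontractivity,'' \emph{Geom. Funct. Anal.}, vol. 23, pp. 1062--1097, 2013.
\bibitem{IMR} R. Impagliazzo, C. Moore, and A. Russell, ``An entropic proof of Chang's inequality,'' \emph{SIAM J. Discrete Math.}, vol. 28, pp. 173--176, 2014.
\bibitem{BBLM} S. Boucheron, O. Bousquet, G. Lugosi, and P. Massart, ``Moment inequalities for functions of independent random variables,'' \emph{Ann. Probab.}, vol. 33, pp. 514--560, 2005.
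\end{thebibliography}

\end{document}
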